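# Analytic theory of resonances of two trapped dipolar particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonances of two trapped dipolar particles are treated analytically for an arbitrary short-range potential and arbitrary fixed dipole directions. It is proven that an increasing dipole moment always produces infinitely many $s$-wave resonances. Close to any non-degenerate one, an effective Hamiltonian is derived for a general smooth trap. It depends on the interaction only through the dipolar tail, the scattering length, and an effective range. Its error is $O(\varepsilon^{3/2-\delta})$ for every $\delta>0$, where $\varepsilon$ is the ratio of the interaction range to the trap size. For a deep optical-lattice site of any anisotropy, this yields the positions of the lowest-order inelastic confinement-induced dipolar resonances and a closed formula for their widths.

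## 1. Introduction

Quantum gases with a strong dipole-dipole interaction (DDI) are now realised with magnetic atoms [1] and with polar molecules [2]. Their control relies on two-body resonances. Some of these are caused by the trap, whose anharmonicity couples the center-of-mass and relative motions. Such inelastic confinement-induced resonances have been observed for non-dipolar atoms [3, 4].

Schulz, Sala, and Saenz [5] solved the problem of two aligned dipoles in a lattice site numerically for a lithium-like short-range potential. They found dipole-induced resonances (DIR), at which a new bound state appears, and inelastic confinement-induced dipolar resonances (ICIDR), at which a trap state couples to a bound state with center-of-mass excitation. They argued that both form entire series and proposed non-aligned dipoles as the next step.

Several analytic approaches address parts of this problem. Series of DIR have been described semiclassically [6] and with an effective single-channel potential [7]. For a spherical harmonic trap, the spectrum is reproduced by a pseudopotential with infinitely many energy-dependent couplings, which also produces unphysical levels [8]. Recent calculations for trapped polar molecules are numerical [9].

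More is known without the DDI. The zero-range model is solved for harmonic traps [10–12], and Werner and Castin obtained its effective-range correction in an arbitrary trap [13]. The standard rigorous theory of the zero-range limit [14] assumes an integrable potential, which the DDI is not. Anharmonic resonances were studied in [15], and perturbatively for an isotropic site by Mentink and Kokkelmans [16]. The model of Sala and Saenz for anisotropic traps [17] uses approximate trap states and numerical overlap integrals, while multi-well traps are treated by numerical diagonalisation [18].

The present work goes beyond these results in three respects. First, the series of $s$-wave DIR is proven to be infinite. Second, the six-dimensional problem near a DIR is reduced, with an error bound, to an explicit effective Hamiltonian. This extends the formula of [13] to dipoles, for which an additional term of the same order appears. Third, the lowest-order ICIDR are determined in traps of arbitrary anisotropy, and an exact identity expresses their widths through the slopes of the harmonic levels.

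The Hamiltonian is specified in Section 2, and the solutions at short and long distances are constructed in Section 3. Section 4 treats the series of DIR, followed by general, harmonic, and sextic traps. Section 5 summarises the results and their limits.

## 2. Two Dipolar Particles in an External Trap

Two particles of equal mass $m$ move in the same potential $U$. The units are $\hbar=m=1$, and the trap size is of order one. In relative and center-of-mass coordinates $\mathbf r$ and $\mathbf R$ the Hamiltonian is

$$H_\varepsilon=-\Delta_r+\varepsilon^{-2}V_\lambda(\mathbf r/\varepsilon)+L,\qquad L=-\tfrac14\Delta_R+U(\mathbf R+\tfrac{\mathbf r}2)+U(\mathbf R-\tfrac{\mathbf r}2).\tag{1}$$

The potential $U$ is smooth, all its derivatives are polynomially bounded, and $U(\mathbf x)\ge c\,x^2-C$ with $c>0$. This includes harmonic, sextic, and polynomial multi-well traps. For small $r$ one has $L=L_0+O(r^2)$ with $L_0=-\frac14\Delta_R+2U(\mathbf R)$. Throughout, only functions that are even in $\mathbf r$ are considered, as is appropriate for identical bosons.

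In the microscopic variable $\mathbf y=\mathbf r/\varepsilon$ the interaction has a hard core of radius $y_c>0$. Outside the core it is

$$V_\lambda(\mathbf y)=v(\mathbf y)+\lambda\frac{q}{y^3},\qquad q=\mathbf e_1\cdot\mathbf e_2-3(\mathbf e_1\cdot\hat{\mathbf y})(\mathbf e_2\cdot\hat{\mathbf y}).\tag{2}$$

The unit vectors $\mathbf e_1,\mathbf e_2$ are the dipole directions, and $a_{\rm dd}=\varepsilon\lambda/2$ is the dipole length of [5]. The short-range potential $v$ is real and even, with $|v|\le Cy^{-6}$. It may support any number of bound states. Since $q$ is a spherical harmonic of degree two, its angular average vanishes and

$$-\Delta(q\,r^p)=[6-p(p+1)]\,q\,r^{p-2}.\tag{3}$$

The zero-range Hamiltonian $H_0$ is the form sum of $L$ and the point-interaction Laplacian $-\Delta_\alpha$. The latter is self-adjoint and bounded below. Its domain consists of the functions

$$\chi(r)\,A\,(1/r-\alpha)+\varphi,\qquad \varphi\in H^2(\mathbb R^3),\quad\varphi(0)=0,\tag{4}$$

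see [14]. Here $\alpha$ is the inverse scattering length, and $\chi$ is a smooth cut-off equal to one for $r<1$ and to zero for $r>2$. In six dimensions the contact amplitude $A$ depends on $\mathbf R$. Both $H_\varepsilon$ and $H_0$ have discrete spectra.

## 3. Method

Zero-energy solutions of the full interaction are matched to zero-range solutions in the trap. This is the method of matched asymptotic expansions [19], and the remainder is estimated in Section 4.2. A number $\gamma\in(\frac12,1)$ is fixed, which may be arbitrarily close to one.

For $z<y/2$ one has $\frac12(|\mathbf y-\mathbf z|^{-1}+|\mathbf y+\mathbf z|^{-1})=1/y+O(z^2/y^3)$. Splitting the Newton integral at $z=y/2$ and $z=2y$ therefore gives two estimates for even functions.

(i) The Newton potential of a bounded source of order $y^{-2-\nu}$ at infinity is $O(y^{-\nu})$ for $0<\nu<1$. For $1<\nu<3$ it is $c/y+O(y^{-\nu})$.

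(ii) If $\varphi$ is continuous, $\varphi(0)=0$, and $\Delta\varphi=O(r^{\nu-2})$ near the origin with $0<\nu<2$, then $\varphi=O(r^\nu)$.

In both cases the gradient of the remainder obeys the same bound with the exponent lowered by one.

### 3.1. Zero-Energy Solutions

Let $h_\lambda=-\Delta_y+V_\lambda$. Let $\mathcal D\subset L^6$ be the Hilbert space of even functions that vanish on the core, with scalar product $(\phi,\phi')=\int\nabla\bar\phi\cdot\nabla\phi'$. On $\mathcal D$ the form of $h_\lambda$ is represented by

$$T(\lambda)=1+S+\lambda K .$$

The operators $S$ and $K$ are self-adjoint and compact, because $v$ and $q/y^3$ belong to $L^{3/2}$. Moreover, $K$ is injective, because $q\ne0$ almost everywhere. Sources in $L^{6/5}$ are identified with the vectors that represent them in $\mathcal D$.

Suppose that $\phi\in\mathcal D$ and $|h_\lambda\phi|\le Cy^{-2-\nu}$. Then, locally uniformly in complex $\lambda$,

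$$\phi=O(y^{-\nu})\quad(\tfrac12<\nu<1),\qquad \phi=c\Big(\frac1y-\frac{\lambda q}{4y^2}\Big)+O(y^{-\nu})\quad(1<\nu<3).\tag{5}$$

Indeed, $\phi$ is bounded by elliptic regularity, so $V_\lambda\phi=O(y^{-3})$, and (i) gives the first case. For $\nu>1$ a second application gives $\phi=c/y+O(y^{-\nu'})$ for all $\nu'<\min(2,\nu)$. By Eq. (3) the remainder in Eq. (5) then has a Laplacian of order $y^{-2-\nu}$. It is also $o(1/y)$, so a third application of (i) completes the argument.

A real value $\lambda_*$ is called an *$s$-wave DIR* if $h_{\lambda_*}u_*=0$ has a solution $u_*\in\mathcal D$ with $c\neq0$. The solution is chosen real with $c=1$. The DIR is called *simple* if the kernel of $T(\lambda_*)$ is one-dimensional. For an axially symmetric interaction, $\mathcal D$ may be restricted to axially symmetric functions.

Let $\zeta$ be smooth and radial, equal to zero for $y<2y_c$ and to one for $y>3y_c$, and put $f_\lambda=h_\lambda\zeta\in L^{6/5}$. For every $\phi$ in the kernel of $T(\lambda)$, Green's identity gives

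$$\int\phi\,f_\lambda\,d^3y=-4\pi c.\tag{6}$$

Near a simple $s$-wave DIR there are solutions of $h_\lambda u_\lambda=0$ of the form

$$u_\lambda=\frac1y-\beta+\lambda q\Big(\frac{\beta}{6y}-\frac1{4y^2}\Big)+e_\lambda,\tag{7}$$

where $\beta(\lambda)$ is analytic, $\beta(\lambda_*)=0$, and, with $e_*=e_{\lambda_*}$,

$$e_*=O(y^{-2-\gamma}),\qquad e_\lambda-e_*=O(|\lambda-\lambda_*|\,y^{-1-\gamma}).\tag{8}$$

To see this, write $u_\lambda=\phi-\beta\zeta$ and solve $T(\lambda)\phi=\beta f_\lambda$ together with $(u_*,\phi)=(u_*,u_*)$. By Eq. (6) this linear system for $(\phi,\beta)$ is invertible at $\lambda_*$, so it has an analytic solution nearby.

Since $h_\lambda[\zeta(1-\lambda q/6y)]=O(y^{-4})$, Eq. (5) applies to $\phi-\beta\lambda\zeta q/6y$ with $\nu=1+\gamma$. Division by the coefficient $c(\lambda)$ gives Eq. (7). The second bound in Eq. (8) is Cauchy's estimate in $\lambda$, and the first is Eq. (5) for $u_*$. Differentiating $T\phi=\beta f_\lambda$ and projecting on $u_*$ also gives

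$$\beta'(\lambda_*)=-\frac1{4\pi}\int\frac{q\,u_*^2}{y^3}\,d^3y.\tag{9}$$

The energy dependence is described by a solution of $h_{\lambda_*}w=u_*$ that vanishes on the core and satisfies

$$w=-\frac y2+\frac{\lambda_*q}{24}+\frac\varrho2+O(y^{-\gamma}).\tag{10}$$

If the three explicit terms, multiplied by $\zeta$, are inserted into the equation, Eq. (3) leaves a source of order $y^{-2-\gamma}$. By Eq. (6) exactly one value of $\varrho$ makes this source orthogonal to $u_*$. The Fredholm alternative and Eq. (5) then provide the remainder. Green's identity for $u_*$ and $w$ yields

$$\varrho=2\lim_{Y\to\infty}\Big(Y-\frac1{4\pi}\int_{y<Y}u_*^2\,d^3y\Big).\tag{11}$$

This is Bethe's effective-range integral [20]. It converges in spite of the DDI, because $q$ averages to zero. In trap units the scattering length is $a=\varepsilon/\beta$ and the effective range is $r_e=\varepsilon\varrho$.

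### 3.2. Zero-Range Solutions

In trap units the explicit terms of Eqs. (7) and (10) lead to the functions

$$u^{(0)}=\frac1r-\alpha,\quad u^{(1)}=\lambda q\Big(\frac{\alpha}{6r}-\frac1{4r^2}\Big),\quad w^{(0)}=-\frac r2,\quad w^{(1)}=\frac{\lambda q}{24}+\frac\varrho2 .$$

Let $\mathcal S$ be the space of functions whose $\mathbf R$-derivatives of all orders are square integrable with any polynomial weight in $(\mathbf r,\mathbf R)$. Bounds $O(r^p)$ refer to bounded sets of $\mathbf r$. They are understood to hold for all $\mathbf R$-derivatives and with any polynomial weight in $\mathbf R$.

Suppose that $(H_0-z)\psi=f$ with $f\in\mathcal S$ and $f=f_0(\mathbf R)/r+O(r^{\nu-2})$, where $f_0$ is a Schwartz function and $\nu=\gamma$ or $\nu=1+\gamma$. Then $\psi\in\mathcal S$ and

$$\psi=\chi\,(Au^{(0)}+Bw^{(0)})+\varphi,\qquad B=(z-L_0)A+f_0,\qquad\varphi=O(r^\nu).\tag{12}$$

Here $A$ is a Schwartz function, $\nabla_r\varphi=O(r^{\nu-1})$, and $\Delta_r\varphi=O(r^{\nu-2})$. All bounds are linear in $\|\psi\|$ and the bounds on $f$. They are uniform for bounded $z$ and $\alpha$, and for traps that share the constants of Section 2.

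For the proof, take a bounded positive weight $\theta$ with $|\nabla\theta|\le C\theta$ that does not depend on $\mathbf r$ for $r<1$. Testing the equation with $\theta^2\psi$ and using the lower bounds on $U$ and $-\Delta_\alpha$ gives

$$\|\nabla_R\theta\psi\|+\|(r+R)\theta\psi\|\le C(\|\theta f\|+\|\theta\psi\|).$$

Truncated polynomial weights and induction bound all moments of $\psi$ and $\nabla_R\psi$. Translations in $\mathbf R$ commute with $-\Delta_\alpha$. The same estimate can thus be applied repeatedly to difference quotients in $\mathbf R$, which shows that $\psi\in\mathcal S$.

It follows that $-\Delta_\alpha\psi=f-(L-z)\psi\in\mathcal S$. By Eq. (4) and Sobolev embedding, $A$ is a Schwartz function, and $\varphi$ is bounded, continuous, and zero at $r=0$. The choice of $B$ removes all $1/r$ terms from the equation for $\varphi$. Hence $\Delta_r\varphi=O(r^{\nu-2})$, and (ii) gives Eq. (12).

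## 4. Results

### 4.1. Series of dipole-induced resonances

A growing number of bound states does not by itself imply $s$-wave resonances, since the new states could appear with $c=0$. The following statement settles this point.

*For every short-range potential and all dipole directions there is a sequence of $s$-wave DIR with $\lambda_*\to+\infty$. At all but finitely many of the simple ones, $\beta'(\lambda_*)>0$.*

First, $T(i\tau)$ is invertible for large real $\tau$. Otherwise, normalised null vectors would obey $K\phi_\tau\to0$ and hence tend weakly to zero. This would give $\mathrm{Re}\,(\phi_\tau,T\phi_\tau)\to1$, a contradiction. By the analytic Fredholm theorem, $T(\lambda)$ is invertible outside a discrete set.

Choose a real $\lambda_0$ for which $J=T(\lambda_0)$ is invertible, and put $z=\lambda-\lambda_0$. The operator $J^{-1}K$ is compact, injective, and self-adjoint for the product $[\phi,\phi']=(\phi,J\phi')$. This product has a finite number $\kappa$ of negative squares. Pontryagin's theorem [21] states that such an operator has a $\kappa$-dimensional invariant subspace on which the product is non-positive.

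The eigenvalues on this subspace are non-zero. Their root spaces, together with those of the conjugate eigenvalues, span a finite-dimensional non-degenerate space $\mathcal D_1$. Its orthogonal complement $\mathcal D_2$ is positive, since no non-positive subspace has dimension larger than $\kappa$. Thus $\mathcal D_2$ is a Hilbert space with an orthonormal eigenbasis $\phi_n$ and real eigenvalues $\mu_n\ne0$.

Write $J^{-1}f_\lambda=x+zx'$. The $\mathcal D_1$ component of $T(\lambda)^{-1}f_\lambda$ is rational in $z$, and the $\mathcal D_2$ component is

$$\sum_n\frac{[\phi_n,x+zx']}{1+z\mu_n}\,\phi_n .$$

By Eq. (6) the numerator at $z=-1/\mu_n$ is proportional to the coefficient $c$ of $\phi_n$. A term with $c=0$ is therefore constant.

Assume now that there are only finitely many $s$-wave DIR with $z>0$. Then there is a non-zero polynomial $p$ such that $p(z)T^{-1}f_\lambda$ is analytic for $|\arg z|<\pi$. For $\mu>0$ one has $|1+z\mu|\ge\cos(\frac12\arg z)$, so that for some integer $N$

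$$\|p(z)T^{-1}f_\lambda\|_{\mathcal D}\le\frac{C(1+|z|)^N}{\cos(\frac12\arg z)}.$$

The function $g_\lambda=\zeta-T^{-1}f_\lambda$ solves $h_\lambda g_\lambda=0$. Choose a closed ball outside the core on which $q<0$. For $|\arg z|\ge3\pi/4$ and large $|z|$ one has $\mathrm{Re}\,V_\lambda\ge2c_1^2|z|$ on this ball, with $c_1>0$.

Agmon's argument [22] now applies. Let $s$ be the distance from the surface of the ball and $\theta=e^{c_1\sqrt{|z|}s}-1$. Testing the equation with $\theta^2 g_\lambda$ gives $\int(\theta^2\,\mathrm{Re}\,V_\lambda-|\nabla\theta|^2)|g_\lambda|^2\le0$, and hence, with both integrals taken over the ball,

$$\int e^{2c_1\sqrt{|z|}s}|g_\lambda|^2\le12\int|g_\lambda|^2 .$$

For a test function $\theta_0$ supported in the concentric ball of half the radius, put $\xi=\sqrt z$ and

$$\Lambda(\xi)=p(\xi^2)(1+\xi)^{-2N}\int\theta_0\,g_\lambda\,d^3y ,$$

where $N\ge\deg p$. This function is analytic for $\mathrm{Re}\,\xi>0$ and bounded by $C/\cos(\arg\xi)$. For $|\arg\xi|\ge3\pi/8$ the bound improves by a factor $e^{-c_2|\xi|}$ with $c_2>0$.

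Let $3\pi/8<\vartheta<\pi/2$. The function $\Lambda(\xi)e^{c_2\xi/\cos\vartheta}$ is of exponential type in the sector $|\arg\xi|\le\vartheta$ and is bounded by $C/\cos\vartheta$ on its edges. The opening of the sector is less than $\pi$, so the Phragmén–Lindelöf principle gives

$$|\Lambda(\xi)|\le\frac{C}{\cos\vartheta}\,e^{-c_2\xi/\cos\vartheta}\qquad(\xi>0).$$

The limit $\vartheta\to\pi/2$ shows that $\Lambda=0$. Thus $g_\lambda$ vanishes on a ball and, by unique continuation, everywhere. This is impossible, since $\zeta\notin\mathcal D$. Hence the series is infinite.

Finally, for large $\lambda_*$ the solution $u_*$ lies in $\mathcal D_2$, so $(u_*,Ku_*)=-[u_*,u_*]/z<0$. Eq. (9) then gives $\beta'>0$.

### 4.2. Arbitrary trapping potential

#### 4.2.1. Effective Hamiltonian.

Let $\lambda_*$ be a simple $s$-wave DIR and let $\lambda-\lambda_*=O(\varepsilon)$, so that $\alpha=1/a$ is bounded. Consider a bounded group of eigenvalues $E_1,\dots,E_n$ of $H_0$ that keeps a fixed distance from the remaining spectrum. Degeneracies and crossings within the group are allowed. With real orthonormal eigenfunctions $\psi_i$ and their contact amplitudes $A_i$, define

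$$H^{\rm eff}_{ij}=E_i\delta_{ij}+2a_{\rm dd}\Big\langle\psi_i\Big|\frac q{r^3}\Big|\psi_j\Big\rangle+2\pi r_e\int A_i\Big(\frac{E_i+E_j}2-L_0\Big)A_j\,d^3R .\tag{13}$$

Singular integrals are performed over the angles of $\mathbf r$ first. The dipolar term then converges by Eq. (12). The diagonal part of the last term has the form found in [13] for short-range potentials. The central result is the following.

*There are functions $\Psi_j$ in the domain of $H_\varepsilon$ such that*

$$\|\Psi_j-\psi_j\|\le C\varepsilon^{1/2},\qquad\Big\|H_\varepsilon\Psi_j-\sum_i\Psi_iH^{\rm eff}_{ij}\Big\|\le C\varepsilon^{1/2+\gamma}.\tag{14}$$

By the spectral theorem, every eigenvalue of $H^{\rm eff}$ then lies within $O(\varepsilon^{1/2+\gamma})$ of an eigenvalue of $H_\varepsilon$. By Duhamel's formula, $H^{\rm eff}$ describes the time evolution of any superposition of the $\Psi_j$ with an error $O(\varepsilon^{1/2+\gamma}|t|)$.

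The full spectrum may contain further levels, for example deeply bound molecules with a high center-of-mass excitation. Their effect on this evolution is included in the error. The two steps of the proof of Eq. (14) follow. The index $j$ is omitted where possible.

#### 4.2.2. First-order correction.

The eigenfunction $\psi$ has the form (12) with $B=(E-L_0)A$ and $\varphi=O(r^{1+\gamma})$. For $r>0$ put

$$\psi'=\chi\,(Au^{(1)}+Bw^{(1)}),\qquad g=(-\Delta_r+L-E)\psi'+\frac{\lambda q}{r^3}\psi .$$

By Eq. (3) the terms proportional to $qA/r^4$ and $qA/r^3$ cancel. The coefficient of $\lambda qB/r^2$ is $\frac14+\frac14-\frac12=0$. Hence $g=O(r^{\gamma-2})$ and $g\in\mathcal S$.

Green's identity is now applied outside a small sphere. Only the constant $\varrho/2$ in $w^{(1)}$ leaves a surface term in the limit, so

$$\langle\psi_i|g\rangle=\lambda\Big\langle\psi_i\Big|\frac q{r^3}\Big|\psi\Big\rangle+(E_i-E)\langle\psi_i|\psi'\rangle+2\pi\varrho\int A_iB\,d^3R .$$

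A further function $\psi''$ is defined as $-(H_0-E)^{-1}g$ on the orthogonal complement of the group. Its components within the group are fixed by $\langle\psi_i|\psi'+\psi''\rangle=\pi\varrho\int A_iA\,d^3R$. Then, for $r>0$,

$$(-\Delta_r+L-E)(\psi+\varepsilon\psi'+\varepsilon\psi'')+\frac{\varepsilon\lambda q}{r^3}\psi=\sum_i\psi_i\,(H^{\rm eff}_{ij}-E\delta_{ij}).\tag{15}$$

Eq. (12) with $\nu=\gamma$ gives $\psi''=\chi A''u^{(0)}+\varphi''$ with $\varphi''=O(r^\gamma)$.

#### 4.2.3. Matching and error estimate.

Let $u^\varepsilon=\varepsilon^{-1}u_\lambda(\mathbf r/\varepsilon)$, and scale $e_\lambda$ and $e_*$ in the same way. Furthermore, let $w^\varepsilon=\varepsilon w(\mathbf r/\varepsilon)$, $\zeta_\varepsilon=\zeta(\mathbf r/\varepsilon)$, and $\tilde\varphi=\varphi+\varepsilon\varphi''$. The function

$$\Psi=\chi\,[(A+\varepsilon A'')u^\varepsilon+Bw^\varepsilon]+\zeta_\varepsilon\tilde\varphi$$

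vanishes on the core. Its square bracket differs from the corresponding part of $\psi+\varepsilon\psi'+\varepsilon\psi''$ by

$$Z=Ae_\lambda^\varepsilon+\varepsilon A''(u^\varepsilon-u^{(0)})+B(w^\varepsilon-w^{(0)}-\varepsilon w^{(1)}).$$

Subtracting the left-hand side of Eq. (15) from $(H_\varepsilon-E)\Psi$ leaves, for $r>\varepsilon y_c$, exactly

$$\begin{aligned}&\chi\Big\{Be_*^\varepsilon+(L-E)Z+\varepsilon(\lambda-\lambda_*)qB\Big(\frac1{4r^2}+\frac{w^\varepsilon}{r^3}\Big)\Big\}+[-\Delta_r,\chi]Z\\&+[-\Delta_r,\zeta_\varepsilon]\tilde\varphi-(1-\zeta_\varepsilon)\Big\{(-\Delta_r+L-E)\tilde\varphi+\frac{\varepsilon\lambda q}{r^3}\varphi\Big\}\\&+\zeta_\varepsilon\Big\{\varepsilon^{-2}v(\mathbf r/\varepsilon)\tilde\varphi+\frac{\varepsilon^2\lambda q}{r^3}\varphi''\Big\}.\end{aligned}$$

In the first line, Eqs. (7), (8), and (10) give

$$Z=Ae_*^\varepsilon+O\big((\varepsilon/r)^{1+\gamma}\big),\qquad e_*^\varepsilon=O(\varepsilon^{1+\gamma}r^{-2-\gamma}).$$

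Since $(L-E)A=-B+O(r^2)$, the large term $Be_*^\varepsilon$ cancels. The whole line is $O((\varepsilon/r)^{1+\gamma})$ and has norm $O(\varepsilon^{3/2})$.

The second line is $O(\varepsilon^{\gamma-1})$ and is supported in $r<3\varepsilon y_c$. Its norm is $O(\varepsilon^{1/2+\gamma})$.

The third line is $O(\varepsilon^2r^{\gamma-3})$ for $r<2$ and has norm $O(\varepsilon^2)$ on $r>2$. Its total norm is again $O(\varepsilon^{1/2+\gamma})$.

Finally, $u^\varepsilon-u^{(0)}=O(\varepsilon/r^2)$ and the preceding bounds give $\|\Psi-\psi\|=O(\varepsilon^{1/2})$. Replacing $\psi_i$ by $\Psi_i$ on the right-hand side of Eq. (15) thus costs $O(\varepsilon^{3/2})$. This proves Eq. (14), with the uniformity stated in Section 3.2.

### 4.3. Anisotropic harmonic trapping potential

#### 4.3.1. Energy spectrum.

For $U=\frac12\sum_j\omega_j^2x_j^2$ the relative motion separates. From here on, $i$ and $j$ label the axes. Let $h=-\Delta_r+\frac14\sum_j\omega_j^2r_j^2$, with ground-state energy $E_0$. The zero-range solutions [10–12] are

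$$G_E=4\pi(h-E)^{-1}\delta=\frac1r-F(E)+O(r),$$

$$F(E)=-4\pi\int_0^\infty\Big[e^{E\tau}k(\tau)-(4\pi\tau)^{-3/2}\Big]d\tau,\qquad k(\tau)=\prod_j\Big(\frac{\omega_j}{4\pi\sinh\omega_j\tau}\Big)^{1/2}.$$

The integral holds for $E<E_0$ and is continued analytically. The levels obey $F(E)=\alpha$. The resolvent identity gives

$$F(E')-F(E)=\frac{E-E'}{4\pi}\langle G_E|G_{E'}\rangle .\tag{16}$$

A normalised state therefore has the amplitude $A=1/\|G_E\|$ and the slope $dE/d\alpha=-4\pi A^2$. For a non-degenerate relative-motion level, Eq. (13) becomes

$$\frac1a=F(E)+\frac{r_e}2E+\frac{a_{\rm dd}}{2\pi}\Big\langle G_E\Big|\frac q{r^3}\Big|G_E\Big\rangle+O(\varepsilon^{1/2+\gamma}).\tag{17}$$

This is the dipolar extension of the quantisation conditions of [10–12].

For $E,E'<E_0$, Mehler's formula gives

$$G_EG_{E'}=(4\pi)^2\int_0^\infty d\tau\,k(\tau)e^{E\tau}\int_0^\tau ds\,e^{(E'-E)s}\,\mathcal N(\mathbf r).\tag{18}$$

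Here $\mathcal N$ is a normalised centred Gaussian whose variances $\sigma_j^2$ satisfy

$$\omega_j\sigma_j^2=\frac{2}{\coth\omega_js+\coth\omega_j(\tau-s)}=\frac{\cosh\omega_j\tau-\cosh\omega_j(\tau-2s)}{\sinh\omega_j\tau}.$$

The dipolar term in Eq. (17) vanishes in an isotropic trap, but not in general. In an axially symmetric pancake trap every Gaussian in Eq. (18) is oblate. For dipoles along the axis, both $\mathcal N$ and $q$ then decrease towards the poles of each sphere, so the term is strictly positive for $E<E_0$. Tilting both dipoles by an angle $\Theta$ multiplies it by $P_2(\cos\Theta)$, whereas $a$ and $r_e$ are unchanged for isotropic $v$. Consequently, no orientation-independent contact model is correct to first order, even with an energy-dependent scattering length.

#### 4.3.2. Level crossings.

Let b denote the zero-range state with $E_{\rm b}<E_0$. Let t denote the lowest trap state, with $E_0<E_{\rm t}<E_0+2\omega_{\min}$. The state b with two center-of-mass quanta along axis $j$ crosses the state t if

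$$F(E_{\rm t})=F(E_{\rm t}-2\omega_j)=\alpha_0 .\tag{19}$$

*For every axis with $\omega_j>\omega_{\min}$ there is exactly one such crossing, and $A_{\rm b}>A_{\rm t}$ at this crossing.*

A crossing exists because $F(E_{\rm t})$ runs from $+\infty$ to $-\infty$ while $F(E_{\rm t}-2\omega_j)$ stays bounded. By Eq. (16) the other two claims follow if $\|G_E\|>\|G_{E-2\omega_j}\|$ throughout the interval. The oscillator expansion gives

$$\|G_E\|^2\propto\sum_{\mathbf n}\frac{c_{n_x}c_{n_y}c_{n_z}}{D_{\mathbf n}^2},\qquad D_{\mathbf n}=E_0+2\,\mathbf n\cdot\boldsymbol\omega-E,\qquad c_n=4^{-n}\binom{2n}n .$$

Choose an axis $i$ with $\omega_i=\omega_{\min}$. Since $nc_n=(n-\frac12)c_{n-1}$ with $c_{-1}=0$, the terms with $n_i+n_j\ge1$ obey

$$c_{n_i}c_{n_j}=\frac{(n_i-\frac12)c_{n_i-1}c_{n_j}+(n_j-\frac12)c_{n_i}c_{n_j-1}}{n_i+n_j}.$$

After a shift of the indices, each weight $c_{n_x}c_{n_y}c_{n_z}$ multiplies a convex combination of $(D_{\mathbf n}+2\omega_i)^{-2}$ and $(D_{\mathbf n}+2\omega_j)^{-2}$. Because $D_{\mathbf n}+2\omega_i>0$, this combination is at least $(D_{\mathbf n}+2\omega_j)^{-2}$. The omitted terms are positive, which proves the inequality.

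For a cigar-shaped trap with $\omega_x=\omega_y>\omega_z$, the recurrence relation of [11] makes $F(E-2\omega_x)-F(E)$ proportional to $\Gamma(x)/\Gamma(x+\frac12)$ with $x=(E_0-E)/2\omega_z$. The transverse crossing thus lies at $E_{\rm t}=E_0+\omega_z$. This value, adopted as an approximation in [17], is exact for these harmonic traps.

#### 4.3.3. Coupling matrix element.

Write $\omega=\omega_j$ and $\sigma=\sigma_j$. Direct integration gives

$$\int_0^\tau\omega\sigma^2ds=\tau\coth\omega\tau-\frac1\omega,\qquad2\int_0^\tau e^{2\omega s}\omega\sigma^2ds=e^{\omega\tau}\Big(\frac{\cosh\omega\tau}\omega-\frac\tau{\sinh\omega\tau}\Big).$$

The sum of these two expressions equals $\int_0^\tau(e^{2\omega s}-1)\,ds$. The same holds with $\omega$ replaced by $-\omega$, which leaves $\sigma^2$ unchanged. Inserted into Eq. (18), this yields

$$\pm2\omega\langle G_E|r_j^2|G_{E\pm2\omega}\rangle=\langle G_E|G_{E\pm2\omega}\rangle-\langle G_E|1\pm\omega r_j^2|G_E\rangle.\tag{20}$$

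Both sides are meromorphic in $E$, so the identity holds at all energies.

At the crossing the overlap vanishes by Eq. (16). For $s={\rm b},{\rm t}$ define

$$m_s=\omega_j\langle s|r_j^2|s\rangle=2\frac{\partial E_s}{\partial\omega_j}=-2\,\frac{\partial_{\omega_j}F}{\partial_EF}\bigg|_{E_s},$$

where the Hellmann–Feynman theorem at fixed $\alpha$ has been used. The upper sign of Eq. (20) at $E_{\rm b}$ and the lower sign at $E_{\rm t}$ give

$$-2\omega_j\langle{\rm b}|r_j^2|{\rm t}\rangle=\frac{A_{\rm t}}{A_{\rm b}}(m_{\rm b}+1)=\frac{A_{\rm b}}{A_{\rm t}}(m_{\rm t}-1)=\sqrt{(m_{\rm b}+1)(m_{\rm t}-1)} .\tag{21}$$

Since $m_{\rm b}>0$, this matrix element never vanishes.

### 4.4. Anisotropic sextic trapping potential

In terms of the recoil energies $E_{R,j}=k_j^2/2$, where $k_j$ are the laser wavenumbers, the sextic lattice site of [5] is

$$U=\frac12\sum_j\omega_j^2x_j^2\Big(1-\frac23E_{R,j}x_j^2+\frac8{45}E_{R,j}^2x_j^4\Big).$$

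The frequencies are held fixed and $\eta=\max_jE_{R,j}$ is small, which describes a deep lattice. Axes of equal frequency are assumed to have equal recoil energies. The bracket is at least $3/8$, so Eq. (14) holds uniformly as $\eta\to0$. The two-particle anharmonicity of first order in $\eta$ is

$$W=-\sum_iE_{R,i}\,\omega_i^2\Big(\frac23R_i^4+R_i^2r_i^2+\frac1{24}r_i^4\Big).$$

#### 4.4.1. Reduction to two levels.

Let $\alpha-\alpha_0=O(\eta+\varepsilon)$. The potentials are uniformly confining and polynomially bounded, and they converge locally uniformly as $\eta\to0$. By the min-max principle the eigenvalues of $H_0$ converge. The levels that emerge from the crossing (19) therefore form an isolated group with spectral projection $P$.

Let $\psi$ be a harmonic eigenstate of this group with energy $E$, and let $\delta U$ be the full anharmonic potential. Then

$$(H_0-z)^{-1}\psi=\frac{\psi-(H_0-z)^{-1}\delta U\psi}{E-z}.$$

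The source $\delta U\psi$ meets the assumptions of Eq. (12) with $\nu=1+\gamma$ and bounds of order $\eta$. Integration over a contour around the group shows that $P\psi-\psi$ is $O(\eta)$ in all the bounds of Section 3.2.

In the orthonormalised basis $P\psi$, the matrix of $H_0$ is thus the harmonic one plus that of $W$, up to $O(\eta^2)$. The last two terms of Eq. (13) take their harmonic values up to $O(\varepsilon\eta)$, and these are diagonal in the center-of-mass quantum numbers $\mathbf N$.

The only even relative-motion states with energy at most $E_{\rm t}$ are b and t. The group therefore consists of $|{\rm t};\mathbf 0\rangle$ and the states $|{\rm b};\mathbf N\rangle$ with $\mathbf N\cdot\boldsymbol\omega=2\omega_j$. Each term of $W$ changes at most one $N_i$, so the latter states do not couple to each other.

Since $\langle{\rm b}|{\rm t}\rangle=0$, the state $|{\rm t};\mathbf 0\rangle$ couples to them only through $R_i^2r_i^2$, with $\langle2|\omega_iR_i^2|0\rangle=\sqrt2/4$. If $d$ axes share the frequency $\omega_j$, only the symmetric combination of their two-quantum states couples, and its matrix element is larger by $\sqrt d$. A two-level problem remains.

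#### 4.4.2. Widths and positions of the ICIDR.

The gap is twice the modulus of the off-diagonal element. With Eq. (21) it is

$$\Delta_j=E_{R,j}\sqrt{\frac d2\Big(\frac{\partial E_{\rm b}}{\partial\omega_j}+\frac12\Big)\Big(\frac{\partial E_{\rm t}}{\partial\omega_j}-\frac12\Big)}+O(\eta^2+\varepsilon^{1/2+\gamma}).\tag{22}$$

The leading term is strictly positive. In units of the recoil energy it depends only on the frequency ratios. It is the same at every simple $s$-wave DIR, for every short-range potential, and for all dipole directions. It dominates the error if $\eta^2+\varepsilon^{1/2+\gamma}\ll E_{R,j}$.

The resonance lies where the two diagonal elements agree. With $\langle\omega_i R_i^2\rangle_N=(2N+1)/4$, $\langle\omega_i^2R_i^4\rangle_N=(6N^2+6N+3)/16$, and $dE_s/d\alpha=-4\pi A_s^2$, this gives

$$\frac1a=\alpha_0-\frac{E_{R,j}(\frac32+m_{\rm b})+\Sigma_{\rm t}-\Sigma_{\rm b}}{4\pi(A_{\rm b}^2-A_{\rm t}^2)}+O(\eta^2+\varepsilon^{1/2+\gamma}),\tag{23}$$

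where

$$\Sigma_s=2a_{\rm dd}\Big\langle\frac q{r^3}\Big\rangle_s+2\pi r_eE_sA_s^2-\sum_iE_{R,i}\Big\langle\frac{\omega_ir_i^2}4+\frac{\omega_i^2r_i^4}{24}\Big\rangle_s .$$

All expectation values refer to the harmonic zero-range states at $\alpha_0$. The denominator is positive by Section 4.3.2. If $\beta'(\lambda_*)\neq0$, the relation $\beta(\lambda)=\varepsilon/a$ converts Eq. (23) into a unique dipole strength near $\lambda_*$. For aligned dipoles and isotropic $v$ in an axially symmetric trap, the position depends on the tilt angle at this order only through a term proportional to $a_{\rm dd}P_2(\cos\Theta)$.

For an isotropic site the crossing occurs at $\alpha_0=0$, with $E_{\rm b}=\omega/2$ and $E_{\rm t}=5\omega/2$. Its zero-range part is the case studied in [16]. With $a_{\rm ho}=\sqrt{2/\omega}$, the two states are $A_{\rm b}e^{-r^2/2a_{\rm ho}^2}/r$ and $A_{\rm t}(1-2r^2/a_{\rm ho}^2)e^{-r^2/2a_{\rm ho}^2}/r$, where $A_{\rm b}^2=2A_{\rm t}^2=1/(2\pi^{3/2}a_{\rm ho})$.

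For b and t, respectively, $\langle\omega r^2\rangle$ equals 1 and 5, and $\langle\omega^2r^4\rangle$ equals 3 and 39. Eqs. (22) and (23) with $d=3$ reduce, within the same errors, to

$$\Delta=\frac{E_R}{\sqrt3},\qquad\frac{a_{\rm ho}}a=\frac{2\sqrt\pi}{15}\frac{E_R}{\hbar\omega}-\frac32\frac{r_e}{a_{\rm ho}} .\tag{24}$$

## 5. Summary and Conclusion

An analytic description has been given of the two types of resonances found numerically in [5]. It holds for arbitrary short-range potentials and includes non-aligned dipoles with fixed directions. The series of $s$-wave DIR is infinite. Near each simple one, the levels and the dynamics in a general smooth trap follow from Eq. (13), with an error that is smaller than first order in the interaction range. The dipolar tail enters at the same order as the effective range.

In a deep anisotropic lattice site, every trap frequency above the smallest one gives exactly one two-quantum ICIDR of the lowest trap state near a simple $s$-wave DIR with $\beta'\ne0$. Its width is the universal fraction (22) of the recoil energy. Its position (23) contains a term that depends on the dipole directions, which offers a way to tune it.

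The results on trapped particles are asymptotic. The constants in the error bounds depend on the resonance and have not been evaluated, so in a given trap they describe only those DIR whose dipole length is small compared with the trap size. Degenerate DIR, odd relative parity, and internal degrees of freedom are not treated. ICIDR with more than two center-of-mass quanta are covered by Eq. (13), but no closed formula for their widths has been derived.

## Bibliography

[1] L. Chomaz et al., Rep. Prog. Phys. **86**, 026401 (2023).

[2] N. Bigagli et al., Nature **631**, 289 (2024).

[3] S. Sala et al., Phys. Rev. Lett. **110**, 203202 (2013).

[4] D. Capecchi et al., Phys. Rev. Lett. **131**, 213002 (2023).

[5] B. Schulz, S. Sala, and A. Saenz, *Resonances in ultracold dipolar atomic and molecular gases*, arXiv:1412.3083.

[6] C. Ticknor and J. L. Bohn, Phys. Rev. A **72**, 032717 (2005); V. Roudnev and M. Cavagnero, arXiv:0809.2566.

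[7] Z.-Y. Shi, R. Qi, and H. Zhai, arXiv:1108.3510.

[8] K. Kanjilal, J. L. Bohn, and D. Blume, Phys. Rev. A **75**, 052705 (2007); K. Kanjilal and D. Blume, arXiv:0806.3991.

[9] C. Stewart-Wiese, J. Dutta, and J. M. Hutson, arXiv:2607.28533; S. Ravichandran, P. Kulik, and K. Jachymski, arXiv:2603.28270.

[10] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[11] Z. Idziaszek and T. Calarco, Phys. Rev. A **71**, 050701 (2005); Phys. Rev. A **74**, 022712 (2006).

[12] Y. Chen, D.-W. Xiao, R. Zhang, and P. Zhang, arXiv:2002.02168.

[13] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[14] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988), Chapter I.1.

[15] J. P. Kestner and L.-M. Duan, arXiv:0907.2906; S. Sala, P.-I. Schneider, and A. Saenz, arXiv:1104.1561; S.-G. Peng et al., arXiv:1107.2725.

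[16] J. Mentink and S. Kokkelmans, arXiv:0806.4784.

[17] S. Sala and A. Saenz, Phys. Rev. A **94**, 022713 (2016).

[18] F. Revuelta and A. Saenz, arXiv:2611.19300.

[19] A. M. Il'in, *Matching of Asymptotic Expansions of Solutions of Boundary Value Problems* (American Mathematical Society, 1992).

[20] H. A. Bethe, Phys. Rev. **76**, 38 (1949).

[21] J. Bognár, *Indefinite Inner Product Spaces* (Springer, 1974), Chapter IX.

[22] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
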